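\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Orbifold Compactness for Spaces of Riemannian Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the Cheeger--Gromov theorem, a sequence of closed Riemannian $n$-manifolds with bounded curvature, bounded diameter and volume bounded below subconverges in $C^{1,\alpha}$. If one bounds only the Ricci curvature and the $L^{n/2}$ norm of the curvature tensor $R$, then curvature may concentrate at finitely many points, and the limit is an orbifold [An1], [An2], [BKN]. These results rely on the Bishop--Gromov estimate
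\begin{equation}\tag{1.1}
\vol B_x(s)\le \mathcal V s^n .
\end{equation}
Anderson [An3] showed that the Ricci bound can be dropped, provided the curvature is controlled pointwise wherever its $L^{n/2}$ norm is small. The difficulty is to recover (1.1). We give a short proof of his theorem, which also shows that $\mathcal V$ grows at most linearly with $\int|R|^{n/2}$.

The manifolds in the statements are connected, oriented and of dimension $n\ge3$. The letter $\Gamma$ denotes a finite subgroup of $O(n)$ acting freely on $S^{n-1}$, and $\omega_n$ is the volume of the unit ball in $\RR^n$.

\medskip
\noindent{\bf Definition.}
As in [An3], an \emph{orbifold} $V$ consists of a smooth manifold $V_0$ and finitely many singular points. Near each singular point, $V$ is a finite union of cones $B^n/\Gamma$, $\Gamma\subset SO(n)$, with their vertices identified. A $C^{1,\alpha}$ metric on $V$ is a locally $C^{1,\alpha}$ metric on $V_0$ whose lift to a uniformization $B^n\setminus\{0\}$ of each cone extends to a continuous metric on $B^n$.

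\begin{theorem}[{[An3, Theorem 1.1]}]
Fix $\Lambda,\nu_0,\delta_0,C_0>0$. Let $(M_i,g_i)$ be closed $n$-manifolds such that
\begin{equation}\tag{1.2}
\vol M_i=1,\qquad \int_{M_i}|R|^{n/2}\le\Lambda,
\end{equation}
\begin{equation}\tag{1.3}
\vol B_x(s)\ge\nu_0s^n\quad\text{for all $x$ and all $s\le1$},
\end{equation}
and, whenever $(\int_{B_x(s)}|R|^{n/2})^{2/n}\le\delta_0$,
\begin{equation}\tag{1.4}
\sup_{B_x(s/2)}|R|\le\Big(\frac{C_0}{\vol B_x(s)}\int_{B_x(s)}|R|^{n/2}\Big)^{2/n}.
\end{equation}
Then a subsequence converges in the Gromov--Hausdorff topology to an orbifold $(V,g_\infty)$. For all $\alpha<1$ and $p<\infty$, the metric $g_\infty$ is $C^{1,\alpha}$, and is locally $L^{2,p}$ on $V_0$. Modulo diffeomorphisms, the convergence is in $C^{1,\alpha}$ and weakly in $L^{2,p}$ on compact subsets of $V_0$. For large $i$, $V_0$ embeds smoothly in $M_i$.

Moreover, there is $C=C(n,\nu_0,\delta_0,C_0)$ such that (1.1) holds on each $M_i$ with $\mathcal V=C(1+\Lambda)$, the numbers of singular points and of cones are at most $C(1+\Lambda)$, and each local group has order at most $C$.
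\end{theorem}

The same argument proves the noncompact companion of this result.

\medskip
\noindent{\bf Definition.}
A complete manifold is \emph{ALE} if the complement of some compact set is a finite disjoint union of pieces $\{z\in\RR^n:|z|>t\}/\Gamma_j$, $1\le j\le\kappa$, on which, for all $\alpha<1$,
\begin{equation}\tag{1.5}
g_{ab}=\delta_{ab}+o(1),\qquad |\partial g_{ab}|=O(|z|^{-1}),\qquad [\partial g_{ab}]_{C^\alpha}=O(|z|^{-1-\alpha}).
\end{equation}

\begin{theorem}[{[An3, Theorem 1.2]}]
Let $(N,g)$ be complete and noncompact, with $\int_N|R|^{n/2}\le\Lambda$. Suppose that (1.4) holds, and that (1.3) holds for all $s>0$. Then $N$ is ALE, and
\begin{equation}\tag{1.6}
\lim_{s\to\infty}s^{-n}\vol B_x(s)=\sum_{j=1}^\kappa\frac{\omega_n}{|\Gamma_j|}.
\end{equation}
There is $C=C(n,\nu_0,\delta_0,C_0)$ such that $\kappa\le C(1+\Lambda)$ and (1.1) holds with $\mathcal V=C(1+\Lambda)$.
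\end{theorem}

We comment on the earlier proofs. Anderson first treats a single manifold with $|R|=o(r^{-2})$, using the fine structure of the cut locus and an analysis of tangent cones at infinity. He makes the estimate uniform by an induction over orbifold bubbles, and passes to closed manifolds by a further blow-up. Tian and Viaclovsky [TV1], [TV2], [TV3] proved closely related theorems for critical metrics, with a bound on the first Betti number or on the Sobolev constant; see also [CW]. They too combine a theorem at infinity with a bubbling argument. More recently, Huang and Peng [HP] obtained (1.1) by Ricci flow from a Sobolev inequality and \emph{small} $L^{n/2}$ curvature. For constant scalar curvature K\"ahler surfaces, [Ks] obtains it from the equation and Gronwall's inequality. Lower curvature bounds in $L^{n/2}$ do not suffice by themselves, as the examples in [Ca] show.

The proof below is a single estimate on a single smooth manifold. It needs no bubble tree, no singular blow-up limits, and no regularity theory for the cut locus. Let $r$ be the distance to a finite set $P$, chosen so that $r^2|R|$ is bounded. The area ratio of the level sets of $r$ changes according to the measure $\mu=\operatorname{div}(r^{1-n}\nabla r)$. Where $r^2|R|$ is small, we show three things.
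\begin{enumerate}
\item[(a)] A region on which $\mu$ has little negative mass is close to a flat cone. Such regions line up in tubes.
\item[(b)] A tube, however long, has $\mu$-mass at most an arbitrarily small constant. The reason is that the area ratios $n\omega_n/|\Gamma|$ of flat cones leave gaps, and the area ratio cannot drift upward across a gap.
\item[(c)] Where a tube ends, there is a definite amount of negative mass nearby, which outweighs the gain along the tube.
\end{enumerate}
Adding up gives (1.1). It also shows that all but boundedly many scales are conical, which yields the orbifold structure.

Several ingredients are borrowed. The alternative between loss of volume and conical geometry, and the use of the curvature of the cross-section, come from [An3, \S2.2], where the latter is attributed to Gromov. Statement (a) is an elementary case of the volume cone rigidity of [CC]. Counting nonconical scales by a monotone quantity, and exploiting the discreteness of flat cones, are familiar from [CN]. The Riccati inequality is used as in [PW], and the patching of annular charts is of the kind in [BKN] and [AC]. A weighted distance to finitely many centres of concentration also appears in [Ks]. Our contribution is the accounting in (b) and (c), which replaces both the theorem at infinity and the induction on bubbles.

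\section{General Orbifold Compactness}

In \S2.1 we deduce orbifold convergence from two estimates for the distance to a finite set. These are proved in \S2.2. In \S2.3 we choose the finite set and complete the proofs of Theorems 1.1 and 1.2.

Besides standard comparison geometry and Gromov's precompactness theorem, we use only the Cheeger--Gromov theorem, in the following local form; cf.\ [An1], [An2], [Pe, Ch.~11].

\medskip
\noindent{\bf (CG)} {\it Let $\Omega_i^1\subset\Omega_i^2\subset\cdots$ be open subsets of complete $n$-manifolds $(M_i,g_i)$. Suppose there are $s_k,C_k>0$ such that $\Omega_i^{k+1}$ contains the $s_k$-neighbourhood of $\Omega_i^k$, $\vol\Omega_i^k\le C_k$, and $|R|\le C_k$, $\operatorname{inj}\ge s_k$ on $\Omega_i^k$. Then, along a subsequence, there are a manifold $Y$, possibly disconnected, and smooth embeddings $\Phi_i$ into $M_i$ of open sets exhausting $Y$, such that $\Phi_i^*g_i$ converges to a metric $g_\infty$, locally in $C^{1,\alpha}$ and weakly in $L^{2,p}$, for all $\alpha<1$, $p<\infty$. Each $\Omega_i^k$ eventually lies in the image of a fixed compact set, and each compact set is eventually mapped into a fixed $\Omega_i^k$. If $|R|\to0$ uniformly on each $\Omega_i^k$, then $g_\infty$ may be taken smooth and flat.}

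\medskip
{\bf \S2.1.}
Let $(M,g)$ be complete, let $P\subset M$ be finite and nonempty, and put $r=\dist(\cdot,P)$. Call $(M,P)$ \emph{admissible}, with constants $Q,\nu$, if for all $x\notin P$
\begin{equation}\tag{2.1}
r^2|R|(x)\le Q,\qquad \vol B_x(s)\ge\nu s^n\quad\text{for } s\le r(x)/2 .
\end{equation}
In \S\S2.1--2.2, positive constants $c,C$ depend only on $n,Q,\nu$ and on any subscripts. By [CGT], the injectivity radius at $x$ is at least $c\,r(x)$.

On $M\setminus P$ put
\[
u=\log r,\qquad \hat g=r^{-2}g,\qquad m=r^{-n}\,dV_g .
\]
The metric $\hat g$ is complete, $m$ is its volume measure, and $u$ is $1$-Lipschitz for $\hat g$. Since $r$ is $1$-Lipschitz for $g$, the balls $\hat B_x(s)$ of $\hat g$ satisfy
\begin{equation}\tag{2.2}
B_x\big((1-e^{-s})r(x)\big)\subset\hat B_x(s)\subset B_x\big((e^s-1)r(x)\big).
\end{equation}
By (2.1) and Bishop's inequality, $cs^n\le m(\hat B_x(s))\le Cs^n$ for $s\le1/3$. Covering by chains of such small balls gives
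\begin{equation}\tag{2.3}
m(\hat B_x(1))\ge c,\qquad m(\hat B_x(L))\le C_L .
\end{equation}

Let $A_\Gamma(a,b)=\{z\in\RR^n/\Gamma:a\le|z|\le b\}$, with its flat metric $g_0$.

\medskip
\noindent{\bf Definition.}
A point $x\in M\setminus P$ is \emph{$\tau$-conical} if it lies in the image of a smooth embedding $F:A_\Gamma(\tau,1/\tau)\to M\setminus P$ such that, with $f=(r\circ F)/r(x)$,
\begin{equation}\tag{2.4}
\|r(x)^{-2}F^*g-g_0\|_{C^{1,1-\tau}}\le\tau,\qquad \big\|f-|z|\big\|_{L^{1,\infty}}\le\tau .
\end{equation}
Here $L^{1,\infty}$ is the Sobolev norm of Lipschitz functions. Norms are computed in $\RR^n$, with H\"older quotients taken at distance at most $1$, so the condition strengthens as $\tau$ decreases. Fix a small $\tau_0=\tau_0(n)$, and write \emph{conical} for $\tau_0$-conical.

\medskip
A \emph{layer} is a set $\{a<u\le a+1\}$, $a\in\mathbb Z$. A \emph{cell} is a connected component of a layer. A cell is \emph{conical} if it contains a conical point.

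Let $x$ be a conical point of a cell $W$. By (2.4), $f$ is strictly increasing along rays. So for $e^{-5}\le s<t\le e^5$, the set $F(\{s<f\le t\})$ is a product of $S^{n-1}/\Gamma$ with an interval, and is a full component of $\{s<r/r(x)\le t\}$. The same holds for closed intervals. In particular, $W$ is such a product, and there are unique cells $W^+$ and $W^-$ directly above and below it, which are again products. The cell $W^+$ determines $W$. Since $B_x(r(x)/2)\subset F(\{1/2\le f\le3/2\})$, (2.1) bounds $|\Gamma|$. Hence
\begin{equation}\tag{2.5}
|\Gamma|\le C,\qquad \diam_{\hat g}W\le5,\qquad c\le m(W),\,m(W^+)\le C .
\end{equation}

A \emph{tube} is the union of a finite or infinite chain of conical cells $W_k$ with $W_{k+1}=W_k^+$. It is a full component of the union of the layers it meets.

These definitions make sense on any Riemannian manifold with a positive function $r$.

\begin{lemma}
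Let $(Y,g)$ have a metric which is $C^{1,\alpha}$ for all $\alpha<1$, and let $r:Y\to(0,\infty)$ be continuous and proper. Suppose that, for each $\tau$, all points with $r$ small enough are $\tau$-conical, with groups of uniformly bounded order. Then there are finitely many smooth embeddings $\Psi:\{0<|z|<t\}/\Gamma\to Y$, with disjoint images covering all points with $r$ small enough, such that as $s\to0$
\begin{equation}\tag{2.6}
s^{-1}r(\Psi_s(z))\to|z|\ \text{ uniformly},\qquad s^{-2}\Psi_s^*g\to g_0\ \text{ in } C^{1,\alpha}
\end{equation}
on $A_\Gamma(1,2)$ for all $\alpha<1$, where $\Psi_s(z)=\Psi(sz)$. The same holds with $r\to\infty$, $\{|z|>t\}$ and $s\to\infty$.
\end{lemma}

\begin{proof}
We treat $r\to0$; the other case is identical. Below some layer all cells are conical, so they form finitely many infinite tubes. Fix one, and choose a point of it on each level $r=t_j=e^{-j}$. Let $F_j$ be $\tau_j$-conical charts at these points, with $\tau_j\to0$, dilated so that $r\circ F_j\approx|z|$. All norms below are taken after rescaling $t_j$ to $1$.

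The map $G_j=F_j^{-1}\circ F_{j+1}$ is defined on $A_{\Gamma_{j+1}}(e^{-4}t_j,e^3t_j)$. It nearly preserves $|z|$, and it is an isometry between two metrics which tend to $g_0$ in $C^{1,\alpha}$. By the transformation law for Christoffel symbols, $\partial^2G_j\to0$ in $C^\alpha$. Up to conjugacy there are only finitely many groups of bounded order. So every subsequence of the $G_j$ subconverges in $C^{2,\alpha}$ to an isometry of flat annuli preserving $|z|$. Such an isometry is induced by an element of $O(n)$. Composing the $F_j$ successively with such elements, we may therefore assume that $\Gamma_j=\Gamma$ for large $j$ and that $G_j\to\mathrm{id}$ in $C^{2,\alpha}$.

Fix a smooth $\chi:[e^{-1},1]\to[0,1]$, equal to $1$ near $e^{-1}$ and to $0$ near $1$. For large $j$, set
\[
\Psi(z)=F_j\big(z+\chi(|z|/t_j)(G_j(z)-z)\big),\qquad t_{j+1}\le|z|\le t_j ,
\]
the interpolation being performed equivariantly in $\RR^n$. The pieces agree near the spheres $|z|=t_j$. On $t_{j+2}\le|z|\le t_{j-1}$, the map $F_j^{-1}\circ\Psi$ tends to the identity in $C^{2,\alpha}$. Hence $\Psi$ satisfies (2.6) and covers the tube below some level. It is injective, because two points with the same image have nearly equal $|z|$ and so lie in one such annulus.
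\end{proof}

\begin{proposition}
Let $(M_i,g_i)$ be closed, of unit volume, and satisfy (1.3). Let $(M_i,P_i)$ be admissible with fixed constants, with $|P_i|$ bounded. Suppose there are constants $\mathcal V$ and $N_\tau$ such that, for all $i$, $t$ and $\tau\le\tau_0$,
\begin{equation}\tag{2.7}
\vol\{r_i\le t\}\le\mathcal Vt^n,
\end{equation}
\begin{equation}\tag{2.8}
\text{at most $N_\tau$ layers of $M_i$ contain a point which is not $\tau$-conical.}
\end{equation}
Then a subsequence converges to an orbifold in the sense of Theorem 1.1. The limit has at most $\sup|P_i|$ singular points and at most $C\mathcal V$ cones, and its local groups have order at most $C$.
\end{proposition}

\begin{proof}
For $s\le1$, $M_i$ contains at most $1/(\nu_0s^n)$ disjoint balls of radius $s$. In particular $\diam M_i\le2/\nu_0$. By Gromov's precompactness theorem, a subsequence converges to a compact length space $V$, with $P_i$ converging to a finite set $S$. Put $r=\dist(\cdot,S)$ and $V_0=V\setminus S$. Apply (CG) to $\Omega_i^k=\{r_i>1/k\}$. The maps $\Phi_i$ are locally almost isometric, so the limit manifold is $V_0$, and the convergence there is as stated. By (2.7), $V_0$ is nonempty and $\vol\{0<r<t\}\le\mathcal Vt^n$.

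If $y\in V_0$ is a limit of $\tau$-conical points of $M_i$, with charts $F_i$, then $y$ is $2\tau$-conical. Indeed, we may assume the group is fixed. The maps $\Phi_i^{-1}\circ F_i$ are bounded in $C^{2,1-\tau}$ on compact subsets of the open annulus, again by the transformation law. They subconverge to an embedding satisfying (2.4), and a smooth approximation of it is the required chart.

It follows that only finitely many layers of $V_0$ contain a point which is not $2\tau$-conical. Otherwise we could choose $N_\tau+1$ such points whose values of $u$ differ pairwise by at least $2$, and approximating points in $M_i$ would contradict (2.8).

Thus Lemma 2.1 applies to $V_0$. The image of each $\Psi$ is connected, so $\Psi(z)$ tends to a single point of $S$ as $z\to0$. Every point of $S$ arises in this way, since $V$ is connected and is not a point. By (2.6), the lift of $\Psi^*g_\infty$ extends continuously over $0$ by the Euclidean metric. Each $\Gamma$ lies in $SO(n)$, since annuli in $\RR^n/\Gamma$ embed in the oriented manifolds $M_i$. So $V$ is an orbifold.

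The bound on $|\Gamma|$ comes from (2.5). Each cone contributes $(\omega_n/|\Gamma|+o(1))t^n$ to $\vol\{0<r<t\}$, so there are at most $C\mathcal V$ cones. Finally, $V_0$ is diffeomorphic to the relatively compact open set obtained by removing small closed cones, and $\Phi_i$ embeds this set in $M_i$ for large $i$.
\end{proof}

\medskip
{\bf \S2.2.}
We now prove (2.7) and (2.8). Call $x\in M\setminus P$ \emph{$\eps$-flat} if $r^2|R|\le\eps$ on $\hat B_x(1/\eps)$. Let $K_\eps$ be the set of points which are not $\eps$-flat. This set grows as $\eps$ decreases.

\begin{theorem}
For each $\tau\le\tau_0$ there are $\eps_\tau>0$ and $C_\tau$, depending only on $\tau,n,Q,\nu$, with the following property. Let $(M,P)$ be admissible, with $E=|P|+m(K_{\eps_\tau})<\infty$. Then $\vol\{r\le t\}\le C_\tau E\,t^n$ for all $t$, and at most $C_\tau E$ layers contain a point which is not $\tau$-conical.
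\end{theorem}

The proof has four steps. The quantities $\hat g$ and $m$, and the quantities $\mu$ and $\theta$ defined next, are all scale invariant.

\medskip
{\bf Step 1. (Comparison estimates).}

Let $D$ be the set of unit vectors at points of $P$. For $v\in D$, put $\gamma_v(t)=\exp(tv)$ and $t_v=\sup\{t:r(\gamma_v(t))=t\}$. The map $(v,t)\mapsto\gamma_v(t)$ is a diffeomorphism from $\{0<t<t_v\}$ onto a set of full measure. Write
\[
dV=t^{n-1}J(v,t)\,dt\,dv,\qquad\text{so that}\qquad m=J(v,t)\,\frac{dt}{t}\,dv,
\]
and put $J(v,t)=0$ for $t\ge t_v$.

For $t<t_v$, the function $h=\partial_t\log J=\Delta r-(n-1)/t$ satisfies the Riccati inequality
\[
h'+\frac{2h}{t}+\frac{h^2}{n-1}\le-\operatorname{Ric}(\gamma_v',\gamma_v').
\]
Drop the square, multiply by $t^2$ and integrate from $0$. This gives
\[
t\,h(t)\le\frac Ct\int_0^t(r^2|R|)(\gamma_v(s))\,ds\le C .
\]
If $\gamma_v(t)$ is $\eps$-flat, the integrand is at most $\eps$ for $s>e^{-1/\eps}t$, and then $t\,h(t)\le C\eps$.

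Let $\mu$ be the image under $(v,t)\mapsto\gamma_v(t)$ of the signed measure $d_tJ(v,t)\,dv$, including the downward jump of $J$ at $t=t_v$. Integration by parts along each $\gamma_v$ gives
\begin{equation}\tag{2.9}
\int\psi\,d\mu=-\int r^{1-n}\langle\nabla r,\nabla\psi\rangle\,dV,\qquad\psi\in C_c^\infty(M\setminus P).
\end{equation}
Write $\mu=\mu^+-\mu^-$. The jumps contribute only to $\mu^-$, and the remaining part of $\mu$ is $t\,h\,m$. Hence
\begin{equation}\tag{2.10}
\mu^+\le Cm\ \text{ on } M\setminus P,\qquad \mu^+\le C\eps\,m\ \text{ outside } K_\eps .
\end{equation}

For a Borel subset $\Sigma$ of a level $\{r=t\}$, define its \emph{flux} by
\[
\theta(\Sigma)=\int_{\{v\,:\,\gamma_v(t)\in\Sigma\}}J(v,t)\,dv .
\]
Let $\theta_a$ be the flux of the whole level $\{u=a\}$. Near $t=0$, $J=1+O(t^2)$ is smooth. So $\theta_a\to n\omega_n|P|$ as $a\to-\infty$, and $\mu$ has finite total variation on each set $\{u\le b\}$. From the definition of $\mu$ and from $t\,h\le C$ we get
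\begin{equation}\tag{2.11}
\mu(\{u\le b\})=\theta_b-n\omega_n|P|,\qquad m(\{a<u\le a+1\})\le C\theta_a .
\end{equation}
A minimizing segment from $P$ can enter or leave a tube $T$ only through its two ends. So the cross-sections $\Sigma_s=\overline T\cap\{u=s\}$ satisfy
\begin{equation}\tag{2.12}
\theta(\Sigma_{s'})-\theta(\Sigma_s)=\mu(T\cap\{s<u\le s'\}),\qquad m(W)=\int_a^{a+1}\theta(\Sigma_s)\,ds,
\end{equation}
where $W$ is the cell of $T$ in the layer $\{a<u\le a+1\}$.

\medskip
{\bf Step 2. (Small loss implies a cone).}

\begin{lemma}
For each $\tau\le\tau_0$ there is $\eta=\eta(\tau,n,Q,\nu)>0$ such that every $\eta$-flat point $x$ with $\mu^-(\hat B_x(1/\eta))\le\eta$ is $\tau$-conical.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $(M_i,P_i,x_i)$ with $\eta_i\to0$, scaled so that $r_i(x_i)=1$. By (2.3), (CG) applies to $\Omega_i^k=\hat B_{x_i}(k)$. We obtain a connected flat manifold $(Y,g_\infty)$. After passing to a subsequence, $r_i\circ\Phi_i$ converges locally uniformly to a locally $1$-Lipschitz function $\rho>0$, and $\rho^{-2}g_\infty$ is complete.

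By (2.3), (2.10) and the hypothesis, $|\mu_i|(\Omega_i^k)\to0$ for each $k$. The gradients of $r_i^{2-n}\circ\Phi_i$ converge weakly, so (2.9) shows that $\rho^{2-n}$ is weakly harmonic. Thus $\rho$ is smooth. From each point of $Y$ there issues a limit of minimizing segments to $P_i$, along which $\rho$ decreases at unit speed. Hence $|\nabla\rho|=1$, and harmonicity becomes $\Delta\rho=(n-1)/\rho$. Bochner's formula now gives
\[
|D^2\rho|^2=-\langle\nabla\Delta\rho,\nabla\rho\rangle=\frac{n-1}{\rho^2}=\frac{(\Delta\rho)^2}{n-1}.
\]
Since $D^2\rho(\nabla\rho,\cdot)=0$, this is the case of equality in the Cauchy--Schwarz inequality. So $D^2\rho=\rho^{-1}(g_\infty-d\rho^2)$.

The field $\rho\nabla\rho$ has unit length in the complete metric $\rho^{-2}g_\infty$. Its flow therefore identifies $Y$ with $(0,\infty)\times\Sigma$, where $\Sigma=\{\rho=1\}$ is complete and connected, and $g_\infty=d\rho^2+\rho^2g_\Sigma$. By the Gauss equation, $\Sigma$ has constant curvature $1$. As $\dim\Sigma\ge2$, we have $\Sigma=S^{n-1}/\Gamma$. Thus $Y=(\RR^n\setminus\{0\})/\Gamma$ and $\rho=|z|$.

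Let $F$ be the restriction of $\Phi_i$ to $A_\Gamma(\tau,1/\tau)$. For large $i$, its image contains $x_i$ and the first inequality of (2.4) holds. Also $r_i\circ\Phi_i\to|z|$ uniformly. At a point where $r_i$ is differentiable, its gradient is the velocity of the minimizing segment from $P_i$. Along any sequence of such points, the final portions of these segments subconverge in $C^1$, because the Christoffel symbols converge. On the limit geodesic $|z|$ increases at unit speed, so it is radial. Hence $d(r_i\circ\Phi_i)\to d|z|$ in $L^\infty$ on the annulus. So $x_i$ is $\tau$-conical for large $i$, a contradiction.
\end{proof}

\medskip
{\bf Step 3. (The flux cannot drift upward along a tube).}

\begin{lemma}
For each $\beta>0$ there is $\eps=\eps(\beta,n,Q,\nu)>0$ such that $\mu(T)\le\beta$ for every tube $T$ which misses $K_\eps$ and on which $u$ is bounded above.
\end{lemma}

\begin{proof}
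By exhaustion, it suffices to treat finite tubes. Suppose $T_i$ misses $K_{\eps_i}$, where $\eps_i\to0$, and $\mu(T_i)>\beta$. Suppressing $i$, write $T=W_1\cup\dots\cup W_q$. Let $y_0,\dots,y_q$ be the fluxes of its cross-sections at integer levels, from bottom to top. By (2.5), (2.10) and (2.12),
\[
y_k-y_{k-1}\le C\eps_i,\qquad 0\le y_0<y_q-\beta,\qquad y_q\le m(W_q)+\mu^+(W_q)\le C .
\]
Pass to a subsequence along which $y_0$ and $y_q$ converge. Choose a number $y$ strictly between their limits such that $n\omega_n/y$ is not an integer.

Let $k$ be the first index with $y_k\ge y$. Then $k\eps_i$ is bounded away from $0$, so $w=\lfloor\eps_i^{-1/2}\rfloor$ is less than $k$ for large $i$. The tube $U=W_{k-w+1}\cup\dots\cup W_k$ has $\mu(U)=y_k-y_{k-w}>0$. Therefore
\[
|\mu|(U)\le2\mu^+(U)\le Cw\eps_i\to0 .
\]
Since $y_{k-w}<y\le y_k$, (2.12) shows that all cross-sections of $U$ have flux $y+o(1)$. So the middle cell $W$ of $U$ has $m(W)\to y$.

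On the other hand, for $x\in W$ the ball $\hat B_x(w/3)$ lies in $U$. By Lemma 2.4, $x$ is $\tau_i$-conical with $\tau_i\to0$. Hence $m(W)=(1+o(1))\,n\omega_n/|\Gamma_i|$, and $|\Gamma_i|\to n\omega_n/y$. This contradicts the choice of $y$.
\end{proof}

\medskip
{\bf Step 4. (Completion of the proof of Theorem 2.3).}

Given $\tau$, take $\eta\le1/10$ as in Lemma 2.4, and put $L=1/\eta$. Let $\beta\le1$ be a constant to be fixed below, and take $\eps\le\beta\eta$ as in Lemma 2.5. Put $\eps_\tau=\eps/2$. For an integer $b$, let
\[
M_b=\{u\le b\},\qquad\Theta_b=\sup\{\theta_a:a\in\mathbb Z,\ a\le b\}<\infty .
\]

Choose a maximal family of disjoint balls $B_j=\hat B_{x_j}(L)\subset M_b$, $1\le j\le k$, with $\mu^-(B_j)>\eta$. The family is finite because $\mu^-(M_b)<\infty$. Let
\[
Z=M_b\cap\Big(K_{\eps/2}\ \cup\ \{u>b-3L\}\ \cup\ \bigcup_j\hat B_{x_j}(3L)\Big).
\]
By (2.3) and (2.11),
\begin{equation}\tag{2.13}
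m(Z)\le E+C_\eta(k+\Theta_b).
\end{equation}

Call a cell in $M_b$ \emph{good} if it contains a point $x\notin Z$. Such a point is $\eta$-flat. The ball $\hat B_x(L)$ lies in $M_b$ and misses every $B_j$, so $\mu^-(\hat B_x(L))\le\eta$ by maximality. Thus $x$ is $\tau$-conical, by Lemma 2.4. A good cell therefore has $\hat g$-diameter at most $5$, and so it misses $K_\eps$ and all the $B_j$.

Group the good cells into maximal tubes $T_1,\dots,T_\ell$. The cell directly above $T_j$ lies in $M_b$ and is not good, so it is contained in $Z$. These cells are distinct, and each has measure at least $c$. Hence $\ell\le Cm(Z)$.

The complement of the tubes in $M_b$ is contained in $Z$ and contains all the $B_j$. We estimate $\mu$ on the tubes by Lemma 2.5, and on their complement by (2.10) and the choice of the $B_j$. With (2.11) and (2.13), this gives
\begin{align*}
\theta_b-n\omega_n|P|=\mu(M_b)
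&\le\beta\ell+C\eps\,m(Z)+Cm(K_\eps)-\eta k\\
&\le CE+C_\eta\,\beta\,(k+\Theta_b)-\eta k .
\end{align*}
The constant $C_\eta$ does not depend on $\beta$ or $\eps$. Fix $\beta$ so that $C_\eta\beta\le\eta/2$. Then
\begin{equation}\tag{2.14}
\theta_b+\tfrac12\eta k\le CE+\tfrac12\Theta_b .
\end{equation}
This holds for every integer $b$, and $\Theta_b$ is finite and nondecreasing. Taking the supremum over integers up to $b$ gives $\Theta_b\le2CE$. By (2.11),
\[
\vol\{a<u\le a+1\}\le CE\,e^{na},
\]
and summing over $a$ proves the first assertion.

By (2.14) and (2.13), we also have $k\le C_\tau E$ and $m(Z)\le C_\tau E$. Suppose that $u(x)\le b-L$ and that $x$ is not $\tau$-conical. By Lemma 2.4, either $x\in K_\eps$ or $\hat B_x(L)$ meets some $B_j$. In both cases $\hat B_x(1)\subset Z$. Choose one such point in each layer that has one. No point lies in more than three of the resulting unit balls, so by (2.3) there are at most $Cm(Z)\le C_\tau E$ such layers. Letting $b\to\infty$ proves the second assertion. \qed

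\begin{remark}
Theorem 2.3 involves no integral curvature bound. Suppose $(N,g)$ is complete and noncompact, satisfies (1.3) at all scales, and has $|R|=o(r^{-2})$, where $P$ is a single point. Then each $K_\eps$ is relatively compact in $N\setminus P$, so Theorem 2.3 and Lemma 2.1 show that $N$ is ALE. This recovers the ALE conclusion of [An3, Theorem 2.2]. The hypothesis $n\ge3$ is essential in Step 2, where it forces $\Sigma$ to be a spherical space form.
\end{remark}

\medskip
{\bf \S2.3.}
It remains to choose $P$. Call a ball $B$ \emph{heavy} if $\int_B|R|^{n/2}>\delta_0^{n/2}$. We need only the following consequence of the noncollapsing and small curvature hypotheses. For all $x$ and all $s\le\frac12\diam M$,
\begin{equation}\tag{2.15}
\vol B_x(s)\ge\nu s^n,\qquad\text{and}\qquad s^n|R|^{n/2}(x)\le C_1\int_{B_x(s)}|R|^{n/2}\ \text{ unless $B_x(s)$ is heavy.}
\end{equation}

\begin{lemma}
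Let $(M,g)$ be complete and satisfy (2.15), with $\int_M|R|^{n/2}\le\Lambda$. Then any point $x_0$ lies in a set $P$ such that $(M,P)$ is admissible, and
\[
|P|\le1+\delta_0^{-n/2}\Lambda,\qquad m(K_\eps)\le C_\eps\Lambda\quad\text{for all }\eps>0 .
\]
The constants $Q$ and $C_\eps$ depend only on $n,\nu,\delta_0,C_1$, and on $\eps$ in the second case.
\end{lemma}

\begin{proof}
Since $\int_M|R|^{n/2}$ is finite, every heavy ball meets a fixed compact set. So the radii of heavy balls have a positive lower bound. Choose heavy balls $B_1,B_2,\dots$ in succession, each disjoint from its predecessors, and with radius less than twice the infimum of the radii of all heavy balls disjoint from those predecessors. The process stops after at most $\delta_0^{-n/2}\Lambda$ steps. Let $P$ consist of $x_0$ and the centres of the chosen balls.

Any heavy ball $B_x(s)$ meets some $B_j$. For the first such $j$, the ball $B_x(s)$ was a candidate at step $j$. So $B_j$ has radius less than $2s$, and $r(x)<3s$. Thus $B_x(r(x)/3)$ is never heavy, and (2.15) gives
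\begin{equation}\tag{2.16}
(r^2|R|)^{n/2}(x)\le3^nC_1\int_{B_x(r(x)/3)}|R|^{n/2}\le3^nC_1\delta_0^{n/2}.
\end{equation}
As $r\le\diam M$, this proves (2.1).

Now take a maximal set of points with $r^2|R|>\eps$ and pairwise $\hat g$-distance at least $2$. By (2.2), the balls $B_x(r(x)/3)$ about these points are disjoint. So by (2.16) there are at most $3^nC_1\eps^{-n/2}\Lambda$ of them. The $\hat g$-balls of radius $2+1/\eps$ about these points cover $K_\eps$, and (2.3) completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem 1.1.}
By (1.2) and (1.3), $\nu_0\le1$ and $\diam M_i\le2/\nu_0$. So (1.3) and (1.4) give (2.15), with $\nu=\nu_0^{n+1}$ and $C_1=C_0/\nu$. Choose $P_i$ by Lemma 2.7. Theorem 2.3 with $\tau=\tau_0$ gives (2.7) with $\mathcal V=C(1+\Lambda)$. With arbitrary $\tau$, it gives (2.8). Proposition 2.2 now yields the convergence and the bounds on the singularities. Finally, $B_{x_0}(s)\subset\{r\le s\}$ and $x_0$ is arbitrary, so (1.1) holds. \qed

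\medskip
\noindent{\bf Proof of Theorem 1.2.}
Here (2.15) holds with $\nu=\nu_0$ and $C_1=C_0/\nu_0$. Lemma 2.7 and Theorem 2.3 give (1.1) as before. They also show that, for each $\tau$, all points with $r$ large enough are $\tau$-conical. Lemma 2.1 then provides charts at infinity, and (2.6) implies (1.5). Since $r-\dist(\cdot,x)$ is bounded, (2.6) also implies (1.6). The bound on $\kappa$ follows from (1.1), (1.6) and $|\Gamma_j|\le C$. \qed

\section{Applications to Moduli of Critical Metrics}

The applications in [An3, \S3] follow from Theorems 1.1 and 1.2 exactly as there. We record what the linear dependence on $\Lambda$ adds. Consider four-dimensional metrics satisfying a fixed equation of the form
\begin{equation}\tag{3.1}
\Delta\operatorname{Ric}=R*\operatorname{Ric},
\end{equation}
for example Bach-flat metrics of constant scalar curvature.

\begin{corollary}
Let $(M^4,g)$ be complete and satisfy (3.1). Suppose that $\vol B_x(s)\ge\nu s^4$ for all $x$ and all $s\le\frac12\diam M$. Then, for all $x$ and $s$,
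\[
\vol B_x(s)\le C\Big(1+\int_M|R|^2\Big)s^4,
\]
where $C$ depends only on $\nu$ and on the coefficients in (3.1).
\end{corollary}

\begin{proof}
By [TV3, Theorem 1.2], there are $\delta_0$ and $C$, depending only on these data, such that if $s<\frac12\diam M$ and $\|R\|_{L^2(B_x(s))}\le\delta_0$, then
\[
\sup_{B_x(s/2)}|R|\le Cs^{-2}\|R\|_{L^2(B_x(s))}.
\]
This gives (2.15). We may assume that $\int_M|R|^2$ is finite, and then Lemma 2.7 and Theorem 2.3 apply.
\end{proof}

The constant in the corresponding estimate [TV3, Theorem 1.3] depends also on the first Betti number or on the Sobolev constant, and neither there nor in [An3] is the dependence on $\int_M|R|^2$ specified. Our constant $C$ is not effective, since Lemmas 2.4 and 2.5 are proved by compactness.

\begin{thebibliography}{BKN}

\bibitem[An1]{An1} M. T. Anderson, Ricci curvature bounds and Einstein metrics on compact manifolds, J. Amer. Math. Soc. 2 (1989), 455--490.

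\bibitem[An2]{An2} M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990), 429--445.

\bibitem[An3]{An3} M. T. Anderson, Orbifold compactness for spaces of Riemannian metrics and applications, Math. Ann. 331 (2005), 739--778; arXiv:math/0312111.

\bibitem[AC]{AC} M. T. Anderson and J. Cheeger, Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded, Geom. Funct. Anal. 1 (1991), 231--252.

\bibitem[BKN]{BKN} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, Invent. Math. 97 (1989), 313--349.

\bibitem[Ca]{Ca} G. Carron, Euclidean volume growth for complete Riemannian manifolds, arXiv:2003.04009.

\bibitem[CC]{CC} J. Cheeger and T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996), 189--237.

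\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem[CN]{CN} J. Cheeger and A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015), 1093--1165.

\bibitem[CW]{CW} X. Chen and B. Weber, Moduli spaces of critical Riemannian metrics with $L^{n/2}$ norm curvature bounds, arXiv:0705.4440.

\bibitem[HP]{HP} S. Huang and Z. Peng, Volume upper bounds under a Sobolev inequality and small curvature concentration, arXiv:2612.45231.

\bibitem[Ks]{Ks} Noncollapsed cscK surfaces and $K$-stability via special test configurations, preprint, arXiv:2612.23416.

\bibitem[Pe]{Pe} P. Petersen, Riemannian Geometry, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.

\bibitem[PW]{PW} P. Petersen and G. Wei, Relative volume comparison with integral curvature bounds, Geom. Funct. Anal. 7 (1997), 1031--1045.

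\bibitem[TV1]{TV1} G. Tian and J. Viaclovsky, Bach-flat asymptotically locally Euclidean metrics, Invent. Math. 160 (2005), 357--415.

\bibitem[TV2]{TV2} G. Tian and J. Viaclovsky, Moduli spaces of critical Riemannian metrics in dimension four, Adv. Math. 196 (2005), 346--372.

\bibitem[TV3]{TV3} G. Tian and J. Viaclovsky, Volume growth, curvature decay, and critical metrics, Comment. Math. Helv. 83 (2008), 889--911; arXiv:math/0612491.

\end{thebibliography}
\end{document}
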